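\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ored}{\Omega^{D}_{\mathrm{red}}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Exp}{Exp}

\title{Symplectic Reduction on Spaces of Embeddings\\ for Weightings with Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee [\emph{SIGMA} \textbf{5} (2009), 099] identified the isodrasts of positive weighted isotropic submanifolds of a symplectic manifold $M$ with reductions of Donaldson's space of embeddings $S_0\to M$. We extend his theorem to weightings that vanish or change sign. The reductions through isotropic embeddings are shown to be weakly symplectic Fr\'echet manifolds for all weightings \emph{of analytic type}. This class contains every real analytic weighting, however singular its zero set $Z$ may be, and every smooth weighting outside a set of infinite codimension. The Hamiltonian orbits in a reduction are coadjoint orbits, they immerse symplectically into Weinstein's isodrasts, and their codimension is the dimension of the kernel of $H^1(S_0)\to H^1(S_0\setminus Z)$. For curves, no assumption is needed beyond nondegeneracy of Donaldson's form. On every closed manifold of higher dimension the unrestricted statement is false, already for a weighting that is positive except at one point.

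\medskip\noindent
\emph{Key words:} infinite dimensional manifolds; symplectic reduction; isotropic submanifolds; isodrastic foliation; division by analytic functions

\noindent
\emph{Mathematics Subject Classification:} 58B99; 53D20; 58D10
\end{abstract}

\section{Introduction}

When two groups have commuting actions on a symplectic manifold, the reductions by one group are often coadjoint orbits of the other. Spaces of embeddings supply infinite dimensional instances of this principle. Let $(M,\omega)$ be a symplectic manifold, and let $S_0$ be a closed manifold carrying a \emph{weighting} $\eta_0$, that is, a smooth density of total measure~1. The Hamiltonian group $\Ham(M)$ acts on embeddings $S_0\to M$ from the left. The group of diffeomorphisms preserving $\eta_0$ acts from the right, and dividing by it turns an embedding into a weighted submanifold.

In 1990 Weinstein \cite{W90} found a symplectic structure on each \emph{isodrast} $\mathbf{I}_w$, the set of weighted Lagrangian submanifolds lying over one Hamiltonian isotopy class. His weightings may have either sign. In 1999 Donaldson \cite{D} studied the symplectic form $\Omega^D$ on maps $S_0\to M$ obtained by integrating $\omega$ against a volume form. Lee \cite{L} made both constructions rigorous and related them: if $\eta_0$ is positive, then the reductions of $(\Emb(S_0,M),\Omega^D)$ through isotropic embeddings exist, and each is symplectomorphic to the positive part of an isodrast.

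Gay-Balmaz and Vizman \cite{GBV} recovered these spaces from the ideal fluid dual pair when $H^1(S_0)=0$. Haller and Vizman extended the description of the coadjoint orbits to flags \cite{HV1} and studied their smooth structures \cite{HV2}. These results all concern densities without zeros. Zeros were allowed by Ciuclea and Vizman \cite{CV}, who treated closed curves in the plane whose density has finitely many nondegenerate zeros. We know of no such result in higher dimensions. The obstacle is that Moser's Lemma \cite{Mo1} no longer describes the orbit of $\eta_0$ under $\Diff(S_0)$. A version for transverse zeros is due to Cardona and Miranda \cite{CM}, but in general the orbit can have infinite codimension.

Our main result, Theorem~\ref{thm:main}, is that the reductions through isotropic embeddings exist for every weighting \emph{of analytic type}, in all dimensions and with no topological hypothesis. Positive weightings are of this type. So are all real analytic weightings, including those with multiple zeros or nonisolated singularities, and so are all members of a generic finite dimensional family of smooth weightings.

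The zeros also change the conclusion. Let $Z$ be the zero set of $\eta_0$ and let $K$ be the kernel of $H^1(S_0)\to H^1(S_0\setminus Z)$. The $\Ham(M)$ orbits in a reduction are symplectic and have codimension $\dim K$. Each is a coadjoint orbit, and its symplectic form is the restriction of Weinstein's. For $Z=\varnothing$ this is Lee's theorem.

It is then natural to ask whether the reductions exist whenever $\Omega^D$ is nondegenerate, that is, whenever $Z$ is nowhere dense. We settle this question as well. The answer is yes for $\dim S_0=1$. By Theorem~\ref{thm:counter} it is no for every $S_0$ of higher dimension, even if $Z$ is a single point. We do not characterize the individual smooth weightings for which reductions exist.

Most of the work goes into showing that the orbit of $\eta_0$ is a manifold. For functions of finite codimension, results of this kind go back to Sergeraert \cite{Se}. We first allow $\eta_0$ to be multiplied by positive functions. The linearized problem is then division by an analytic ideal, and Malgrange's theorems \cite{Ma} yield enough estimates for an iteration modeled on Moser's method for conjugacy problems \cite{Mo2}. The multiplier is removed by the path method of \cite{Mo1}. Finally, charts are obtained from a nonlinear form of the Eilenberg swindle.

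\subsection*{Conventions}

The manifold $S_0$ is closed, connected and of dimension $k\geq1$, and $M$ is connected. Cohomology has real coefficients. Hamiltonians have compact support, and $\imath(X_H)\omega=dH$. The Lie algebra of $\Ham(M)$ is identified with the Hamiltonians, normalized to have mean zero if $M$ is compact. An immersion is a smooth map with injective differential. We write

\smallskip
\begin{tabular}{ll}
$\Iso(S_0,M)$ & isotropic embeddings of $S_0$ into $M$;\\
$G$ & diffeomorphisms $a$ of $S_0$ with $a^*\eta_0=\eta_0$;\\
$\g$ & vector fields $Y\in\mathfrak{X}(S_0)$ with $\mathcal{L}_Y\eta_0=0$;\\
$Z$ & the zero set of $\eta_0$;\\
$\nu$, $f$ & a fixed positive density, and the function with $\eta_0=f\nu$;\\
$J_a$ & the Jacobian $a^*\nu/\nu$ of a diffeomorphism $a$;\\
$\alpha_X$ & the 1-form $\omega(X,\mathrm{d}i(\cdot))$ on $S_0$, for $X\in\Gamma(i^*TM)$;\\
$\|\cdot\|_m$ & the $C^m$ norm.
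\end{tabular}

\section{Basic definitions}

In this section we specify the smooth structure on a quotient, introduce our class of weightings, and recall the two symplectic forms to be compared.

\subsection{Smooth spaces}

By a \emph{smooth space} we mean a diffeological space \cite{IZ}. This is a set with a distinguished class of maps from open subsets of Euclidean spaces, called \emph{plots}. A map is smooth if it sends plots to plots, and a set is open if its preimage under every plot is open. The plots of a subset are the plots with values in it. The plots of a quotient are the maps that lift locally to plots.

For Fr\'echet manifolds these definitions give the usual topology and the smooth maps of \cite{KM}. Being a Fr\'echet manifold is therefore a property of a smooth space. Smooth maps from an open subset of $\R^d$ into the quotient of a Fr\'echet space by a closed subspace lift smoothly \cite[Chapters 43, 44, 50]{Tr}, so the two smooth structures on such a quotient agree.

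For smooth spaces with base points we write $X\approx Y$ if there are mutually inverse germs of smooth maps between them at the base points. This equivalence relation is compatible with products. Vector spaces are based at $0$ and groups at the identity $e$.

\subsection{Weightings}

A weighting has \emph{full support} if $Z$ is nowhere dense. Donaldson's closed 2-form
\[
\Omega^D_i(X_1,X_2)=\int_{S_0}\omega(X_1,X_2)\,\eta_0
\]
on $\Emb(S_0,M)$ is weakly nondegenerate exactly in this case. \emph{We assume throughout that $\eta_0$ has full support.}

\begin{definition}
The weighting $\eta_0=f\nu$ is \emph{of analytic type} if every point of $S_0$ lies in a smooth coordinate chart $U$ in which the ideal $(f,\partial_1f,\dots,\partial_kf)\subset C^\infty(U)$ has a finite set of real analytic generators.
\end{definition}

The ideal does not depend on $\nu$, and the charts need not be analytically compatible.

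\begin{example}\label{ex:type}
Positive weightings and real analytic weightings are of analytic type. So is any weighting for which all critical points of $f$ on $Z$ have finite Milnor number. Indeed, in the ring of germs at any point the ideal then contains a power of the maximal ideal. It is therefore generated by polynomials, and this remains true on a neighbourhood. Germs of infinite Milnor number form a set of infinite codimension \cite{To}. By Thom's transversality theorem, for each $d$ a generic $d$-parameter family consists entirely of weightings of analytic type.
\end{example}

\subsection{Weighted isotropic submanifolds}

The manifold $\Iso_w(M)$ consists of the pairs $(i,\eta)$, with $i$ an isotropic embedding and $\eta$ any weighting, modulo $\Diff(S_0)$. The isodrast $\mathbf{I}_w$ through $[(i,\eta)]$ is obtained by moving $i$ under $\Ham(M)$ and varying $\eta$ freely. Weinstein's form on it is given by \cite[Section 8]{L}
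\begin{equation}\label{eq:W}
\Omega\big((X_1,\vartheta_1),(X_2,\vartheta_2)\big)=\int_{S_0}\big[\omega(X_1,X_2)\eta+h_1\vartheta_2-h_2\vartheta_1\big],\qquad \alpha_{X_l}=dh_l .
\end{equation}
Let $q$ be the projection to $\Emb(S_0,M)/G$. For isotropic $i$ we set $\upsilon(q(i))=[(i,\eta_0)]$. The map $\upsilon$ is injective and $\Ham(M)$ equivariant.

\subsection{Reductions}

Consider the distribution
\[
\mathcal{D}_i=\big\{X\in\Gamma(i^*TM)\mid\Omega^D_i(X,\mathrm{d}i(Y))=0\text{ for all }Y\in\g\big\}.
\]
Let $\mathcal{N}$ be a maximal integral manifold of $\mathcal{D}$, and give $q(\mathcal{N})$ the quotient smooth structure from $\mathcal{N}$. Following \cite[Section 7]{L}, we call $q(\mathcal{N})$ a \emph{reduction} if it is a manifold and has a unique weak symplectic form $\Ored$ that pulls back to $\Omega^D|_{\mathcal{N}}$. No manifold structure on $G$ is needed for this definition.

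\section{Isodrastic foliations in the presence of zeros}

In this section we compute $\mathcal{D}$ and integrate it through isotropic embeddings. We will see that the local structure of $q(\mathcal{N})$ is governed by the orbit of $\eta_0$. The weighting need not be of analytic type here.

\subsection*{Notation}

Set $K=\ker\big(H^1(S_0)\to H^1(S_0\setminus Z)\big)$. The letter $V$ stands for either of the subspaces $0$ and $K$, and
\[
\mathcal{D}^V_i=\{X\in\Gamma(i^*TM)\mid d\alpha_X=0,\ [\alpha_X]\in V\}.
\]
Let $Q=\{a^*\eta_0\mid a\in\Diff(S_0)\}$, with base point $\eta_0$ and with the quotient smooth structure from $\Diff(S_0)$. The orbit $Q_0$ of the identity component $\Diff_0(S_0)$ is open in $Q$.

\begin{proposition}\label{prop:D}
For every embedding $i$ we have $\mathcal{D}_i=\mathcal{D}^K_i$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha_X$. Then $X\in\mathcal{D}_i$ means that $\int\alpha(Y)\eta_0=0$ for all $Y\in\g$. Since $Z$ is nowhere dense, $X\in\mathcal{D}^K_i$ means that $\alpha$ is exact on $S_0\setminus Z$.

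Suppose that $\alpha=dh$ on $S_0\setminus Z$, where $h$ may be unbounded. The flow $a_t$ of $Y\in\g$ preserves $\eta_0$ and $Z$, so
\[
\int_{S_0\setminus Z}n\arctan\big((h\circ a_t)/n\big)\,\eta_0
\]
is independent of $t$. The $t$-derivative of the function being integrated is bounded by $\|\alpha(Y)\|_0$. Differentiating gives $\int(1+h^2/n^2)^{-1}\alpha(Y)\eta_0=0$, and we let $n\to\infty$.

Conversely, let $X\in\mathcal{D}_i$ and let $c$ be an embedded circle in $S_0\setminus Z$. A tubular neighbourhood of $c$ is the quotient of $\R\times D^{k-1}$, with coordinates $(\tau,y)$, by a translation in $\tau$ combined with an orthogonal map in $y$. Write $\eta_0=u\,|d\tau\,dy|$ there, and let $\delta_\varepsilon(y)$ be a radial approximate identity of compact support. Then $Y_\varepsilon=u^{-1}\delta_\varepsilon\,\partial_\tau$ belongs to $\g$, and $\int\alpha(Y_\varepsilon)\eta_0\to\int_c\alpha$. Thus $\alpha$ integrates to zero over every embedded circle in $S_0\setminus Z$, and so it is exact there.
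\end{proof}

\begin{proposition}\label{prop:leaf}
The distribution $\mathcal{D}^V$ defines a foliation of $\Iso(S_0,M)$. Let $\mathcal{N}_V$ be the leaf through $i$, and set $\mathcal{O}_V=q(\mathcal{N}_V)$. Then:
\begin{enumerate}\itemsep=0pt
\item[1)] $\mathcal{N}_V$ is a maximal integral manifold of $\mathcal{D}^V$ in $\Emb(S_0,M)$, and $\mathcal{N}_0=\Ham(M)\cdot i$;
\item[2)] the kernel of $\Omega^D$ on $T_i\mathcal{N}_V$ is $\mathrm{d}i(\g)$;
\item[3)] an open neighbourhood of $q(i)$ in $\mathcal{O}_V$ is diffeomorphic to $B_V\times Q_0$, with $B_V$ open in a Fr\'echet space. In suitable coordinates $(b,a)\in B_V\times\Diff_0(S_0)$ near $i$, the map $q$ is $(b,a)\mapsto(b,a_*\eta_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(N,\omega_N)$ be the symplectic normal bundle of $i$, with a symplectic connection $\nabla$. On the total space of $T^*S_0\oplus N$, let $\Theta$ be the 1-form whose pullback by any section $(\beta,v)$ is
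\[
\gamma=\beta+\tfrac12\omega_N(v,\nabla v).
\]
The form $d\Theta$ is symplectic near the zero section, which is isotropic with symplectic normal bundle $N$. This bundle determines a neighbourhood of an isotropic submanifold up to symplectomorphism \cite{W81}. We may therefore use $d\Theta$ as a model for $\omega$ near $i(S_0)$.

Parametrize the sections by $b=(\gamma,v)$ and denote them by $j_b$. The embeddings $j_b\circ a$, with $b$ small and $a\in\Diff_0(S_0)$, form an open set on which $(b,a)$ are smooth coordinates \cite[44.1]{KM}. Such an embedding is isotropic exactly when $d\gamma=0$. For a path $j_t=j_{b_t}\circ a_t$ of isotropic embeddings with velocity $X_t$, Cartan's formula gives
\[
\alpha_{X_t}=\tfrac{d}{dt}(a_t^*\gamma_t)-d\big(\Theta(X_t)\big),\qquad\text{so}\qquad[\alpha_{X_t}]=[\dot\gamma_t].
\]
We thus have foliation charts, in which the plaques are the level sets of $[\gamma]$ modulo $V$. Let $B_V$ be a small convex neighbourhood of $0$ in $\{(\gamma,v)\mid d\gamma=0,\ [\gamma]\in V\}$. Then $\mathcal{W}=B_V\times\Diff_0(S_0)$ is open in $\mathcal{N}_V$.

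1) Any path of embeddings satisfies $\frac{d}{dt}j_t^*\omega=d\alpha_{X_t}$. A path from $i$ tangent to $\mathcal{D}^V$ therefore stays isotropic, and so stays in $\mathcal{N}_V$. This proves maximality. We have $\alpha_{X_H\circ j}=d(H\circ j)$. Conversely, if $\alpha_{X_t}=dh_t$ with $h_t$ chosen smoothly in $t$, then tubular neighbourhoods provide a smooth family $H_t$ with $H_t\circ j_t=h_t$ and $dH_t=\imath(X_t)\omega$ along $j_t$. Its flow carries $j_0$ to $j_t$. Hence $\mathcal{N}_0=\Ham(M)\cdot i$, as in \cite{L}.

2) Since $i$ is isotropic, $\mathrm{d}i(\g)\subset\mathcal{D}^0_i$. This subspace is orthogonal to $\mathcal{D}^V_i$ by Proposition~\ref{prop:D}. Conversely, a vector $X$ in the kernel satisfies
\[
0=\Omega^D_i(X_H\circ i,X)=\int_{S_0}dH(X)\,\eta_0\qquad\text{for all }H .
\]
Taking $H$ to vanish on $i(S_0)$ shows that $X$ is tangent to $i(S_0)$ off $Z$, and hence everywhere. So $X=\mathrm{d}i(Y)$ with $\int dh(Y)\eta_0=0$ for all $h\in C^\infty(S_0)$. This says that $Y\in\g$.

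3) The action of $G$ preserves $\mathcal{D}^V$ and so permutes the leaves. Hence $\mathcal{O}_V$ is the quotient of $\mathcal{N}_V$ by the stabilizer of that leaf. It follows that $q(\mathcal{W})$ is open and has the quotient structure from $\mathcal{W}$. Two points $(b,a)$ and $(b',a')$ have the same image exactly when $b=b'$ and $a_*\eta_0=a'_*\eta_0$.
\end{proof}

\section{Division by the Jacobian ideal}

In this section we invert the linearized action approximately, one frequency scale at a time. The essential point is that the loss in the estimates does not grow with the number of derivatives.

We use two theorems of Malgrange \cite[Chapter VI]{Ma}. First, if $F$ is a matrix of real analytic functions on an open set $U$, then multiplication by $F$ has closed range on smooth vector valued functions on $U$. Second, the ring of smooth germs is flat over the ring of real analytic germs, and hence, on $\C^k$, over the ring of holomorphic germs. The following lemma is similar to the semilocal division estimates for polynomial matrices in \cite[Section 7.6]{Ho}. For a ball $B$, we let $\delta B$ denote the concentric ball with $\delta$ times the radius.

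\begin{lemma}\label{lem:div}
Let $F$ be a holomorphic matrix near $0\in\C^k$, let $0\leq l\leq k$, and let $m\geq0$. There are a neighbourhood $U$ of $0$ and constants $C,r,\delta>0$ with the following property. If $B\subset U$ is a ball of radius $\varepsilon\leq1$, and $u$ is a smooth vector valued $(0,l)$-form on $B$ with $\bar\partial(Fu)=0$, then there is a smooth $(0,l)$-form $v$ on $\delta B$ with
\[
\bar\partial v=0,\qquad Fv=Fu,\qquad\|v\|_{C^m(\delta B)}\leq C\varepsilon^{-r}\|Fu\|_{C^r(B)} .
\]
\end{lemma}

\begin{proof}
We use descending induction on $l$, for all $F$ and $m$ at once. By Oka's coherence theorem, there is a holomorphic matrix $F'$ on a ball $U_1\ni0$ whose columns generate the relations among the columns of $F$ at every point. By flatness and a partition of unity, every smooth solution of $Fw=0$ on an open subset of $U_1$ has the form $F'u'$ with $u'$ smooth.

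Take $U\Subset U_1$, and let $\chi$ be a rescaled cutoff function supported in $B$ and equal to $1$ on $\frac12B$. Since $F$ has closed range on $U_1$, the open mapping theorem applies to $F(\chi u)$. For any prescribed $m'$, it gives an exponent $r'$ independent of $B$ and $u$, and a smooth form $v_0$ with
\[
Fv_0=Fu\ \text{ on }\tfrac12B,\qquad\|v_0\|_{C^{m'}(U)}\leq C\varepsilon^{-r'}\|Fu\|_{C^{r'}(B)} .
\]
If $l=k$, take $m'=m$ and $v=v_0$.

If $l<k$, then $F\bar\partial v_0=0$ on $\frac12B$, so $\bar\partial v_0=F'u'$ there. The induction hypothesis for $F'$ gives a $\bar\partial$-closed $(0,l+1)$-form $v'$ on a ball $\delta'B$ with $F'v'=\bar\partial v_0$. Dolbeault's lemma on the unit ball, the open mapping theorem and rescaling give $w$ with
\[
\bar\partial w=v',\qquad\|w\|_{C^m(\frac12\delta'B)}\leq C\varepsilon^{-m}\|v'\|_{C^{m''}(\delta'B)},
\]
where $m''$ depends only on $m$ and $k$. Set $v=v_0-F'w$. To obtain the estimate, apply the induction hypothesis with $m''$ in place of $m$, call the resulting exponent $r''$, and take $m'=\max(m,r''+1)$.
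\end{proof}

For $l=0$ the solution can be chosen linearly. By Cauchy's estimates, after changing the constants, the lemma holds for holomorphic $u$ with $L^2$ norms on both sides. The holomorphic solution of least $L^2$ norm depends linearly on $Fu$. Extend this operator by continuity, and by zero on the orthogonal complement of its domain. After shrinking $\delta$ again, we obtain linear operators $L_B$ from bounded holomorphic functions on $B$ to holomorphic vectors on $\delta B$ such that
\begin{equation}\label{eq:LB}
\sup_{\delta B}|L_Bg|\leq C\varepsilon^{-r}\sup_B|g|,\qquad FL_B(Fu)=Fu\quad\text{for bounded holomorphic }u.
\end{equation}

\subsection*{Notation}

Set $E=\mathfrak{X}(S_0)\oplus C^\infty(S_0)$, and define $A:E\to C^\infty(S_0)$ by $A(Y,h)=df(Y)+hf$.

\begin{proposition}\label{prop:split}
Let $\eta_0$ be of analytic type. There are $r\geq0$ and, for all large $t$, linear maps $R_t:C^\infty(S_0)\to E$ and $P_t:E\to\ker A$ such that for every $m\geq0$
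\begin{gather*}
\|R_tg\|_m\leq C_mt^{m+r}\|g\|_0,\qquad\|P_t\xi\|_m\leq C_mt^{m+r}\|\xi\|_0,\\
\|\xi-P_t\xi-R_tA\xi\|_0\leq C_mt^{r-m}\|\xi\|_m .
\end{gather*}
\end{proposition}

\begin{proof}
Choose a real Schwartz function $\psi$ on $\R^k$ whose Fourier transform has compact support and equals $1$ near $0$. Let $\Lambda_t$ be convolution with $t^k\psi(t\,\cdot)$. It takes values in entire functions and fixes polynomials, and $\psi$ decays rapidly in the strip $|\operatorname{Im}z|\leq1$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
|\Lambda_tu(x+z)-T_x^{m-1}u(z)|\leq C_mt^{-m}\|u\|_m\qquad(x\in\R^k,\ z\in\C^k,\ |z|\leq1/t).
\end{equation}
Here $T_x^{m-1}u$ is the Taylor polynomial of degree $m-1$, and $T_x^{-1}u=0$.

We work first in a chart in which the ideal is generated by the entries of a real analytic row vector $F$. Let $W$ be a small real ball whose closure lies in the neighbourhood where \eqref{eq:LB} holds. Our local operators will take functions supported in $W$ to functions on $W$. Choose balls $B_j\subset\C^k$ of radius $1/t$ with real centres and bounded overlap. Choose them so that there is a partition of unity $\chi_j$ on $\overline W$ subordinate to the balls $\frac12\delta B_j$, with $\|\chi_j\|_m\leq C_mt^m$. Define
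\[
R'_tg=\operatorname{Re}\sum_j\chi_jL_{B_j}\Lambda_tg,\qquad
P'_tu=\operatorname{Re}\sum_j\chi_j\big(\Lambda_tu-L_{B_j}(F\Lambda_tu)\big).
\]
Then $FP'_t=0$. The first two estimates for $R'_t$ and $P'_t$ follow from \eqref{eq:LB}, from \eqref{eq:taylor} with $m=0$, and from Cauchy's estimates. Moreover,
\[
u-P'_tu-R'_tFu=(u-\Lambda_tu)+\operatorname{Re}\sum_j\chi_jL_{B_j}\big(F\Lambda_tu-\Lambda_t(Fu)\big).
\]
Since $F(x+z)T_x^{m-1}u(z)-T_x^{m-1}(Fu)(z)=O(|z|^m\|u\|_m)$, estimate \eqref{eq:taylor} bounds $F\Lambda_tu-\Lambda_t(Fu)$ on $B_j$ by $C_mt^{-m}\|u\|_m$. This proves the third estimate with $F$ in place of $A$.

The entries of $A$ and of $F$ generate the same ideal, so $A=FD_1$ and $F=AD_2$ for smooth matrices $D_1,D_2$. Put
\[
R_t=D_2R'_t,\qquad P_t=(1-D_2D_1)\Lambda_t+D_2P'_tD_1 .
\]
Then $AP_t=0$, and with $u=D_1\xi$ we have
\[
\xi-P_t\xi-R_tA\xi=(1-D_2D_1)(\xi-\Lambda_t\xi)+D_2(u-P'_tu-R'_tFu).
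\]
So the three estimates hold locally. Finally, take a finite partition of unity $\chi^\alpha$ subordinate to such balls $W$, and cutoffs $\tilde\chi^\alpha$ supported in the same balls and equal to $1$ on $\operatorname{supp}\chi^\alpha$. Since $A$ is $C^\infty(S_0)$-linear, the operators $\sum\tilde\chi^\alpha R_t^\alpha\chi^\alpha$ and $\sum\tilde\chi^\alpha P_t^\alpha\chi^\alpha$ have the required properties.
\end{proof}

\section{The orbit of a weighting}

In this section we prove that $Q$ is a Fr\'echet manifold. We begin with a larger group, a version of Mather's contact group, whose infinitesimal action is $A$.

\subsection*{Convention}

Until Theorem~\ref{thm:Q}, the weighting $\eta_0$ is of analytic type.

\subsection*{Notation}

Let $\mathcal{C}$ be the group of pairs $(a,h)\in\Diff(S_0)\times C^\infty(S_0)$, regarded as diffeomorphisms $(x,y)\mapsto(a(x),y+h(x))$ of $S_0\times\R$. It acts on functions from the right by $g\cdot(a,h)=e^h\,g\circ a$. Its Lie algebra is $E$, and $\Exp\xi$ denotes the time~1 flow of $\xi$. A Riemannian exponential map gives a parametrization $\Psi(Y,h)=(\exp\circ Y,h)$ of a neighbourhood of $e$.

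\begin{proposition}\label{prop:NM}
There are an open neighbourhood $\mathcal{U}$ of $e$ in $\mathcal{C}$ and a smooth map $w:\mathcal{U}\to\mathcal{C}$ such that $f\cdot\phi\,w(\phi)=f$. The element $w(\phi)$ depends only on the function $f\cdot\phi$, and equals $e$ if $f\cdot\phi=f$.
\end{proposition}

\begin{proof}
Let $\xi,\kappa,\zeta\in E$ be $C^1$ small, and define $\xi'$ by $\Psi(\xi')=\Exp(-\kappa)\Psi(\xi)\Psi(-\zeta)$. Taylor's formula, Gronwall's inequality and the standard tame estimates for composition \cite[II.2.2]{Ha} give
\begin{gather*}
\|f\cdot\Psi(\xi)-f-A\xi\|_0\leq C\|\xi\|_0^2,\qquad
\|\xi'\|_m\leq C_m(\|\xi\|_m+\|\kappa\|_m+\|\zeta\|_m),\\
\|\xi'-(\xi-\kappa-\zeta)\|_0\leq C(\|\xi\|_1+\|\kappa\|_1+\|\zeta\|_1)^2 .
\end{gather*}

\emph{The iteration.} Let $t_0$ be large and let $t_{n+1}=t_n^{3/2}$. Starting from $\phi=\Psi(\xi_0)$, define
\begin{gather*}
g_n=f\cdot\Psi(\xi_n),\qquad\zeta_n=R_{t_n}(g_n-f),\qquad\kappa_n=P_{t_n}\xi_n,\\
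\Psi(\xi_{n+1})=\Exp(-\kappa_n)\Psi(\xi_n)\Psi(-\zeta_n).
\end{gather*}
Since $A\kappa_n=0$, the element $\Exp(-\kappa_n)$ fixes $f$. Thus
\begin{equation}\label{eq:visible}
g_{n+1}=g_n\cdot\Psi(-\zeta_n),
\end{equation}
and the sequences $g_n$ and $\zeta_n$ depend only on $g_0=f\cdot\phi$. The $\kappa_n$ serve only to prove convergence.

Write $x_n=\|\xi_n\|_0$ and $y_{n,m}=t_n^{-m}\|\xi_n\|_m$ for $m\geq1$. Proposition~\ref{prop:split} and interpolation give
\begin{equation}\label{eq:steps}
\|\kappa_n\|_m+\|\zeta_n\|_m\leq C_mt_n^{m+r}x_n,\qquad\|\xi_n\|_1\leq C_mt_n(x_n+y_{n,m}),
\end{equation}
and also $\|\xi_n-\kappa_n-\zeta_n\|_0\leq C_mt_n^r(y_{n,m}+x_n^2)$. With $c=2r+2$, it follows that
\begin{align}
\|\xi_{n+1}\|_m&\leq C_mt_n^m(y_{n,m}+t_n^rx_n),\label{eq:high}\\
x_{n+1}&\leq C_mt_n^c(x_n^2+y_{n,m}+y_{n,m}^2).\label{eq:low}
\end{align}

Set $L_0=2c+2$, $m_0=6L_0$ and $\mathcal{U}=\{\Psi(\xi)\mid\|\xi\|_{m_0}<t_0^{-L_0}\}$. We claim that for $t_0$ large enough
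\[
x_n\leq t_n^{-L_0},\qquad y_{n,m_0}\leq t_n^{-m_0/3}\qquad\text{for all }n.
\]
This is true for $n=0$. If it is true for $n$, then $\xi_n,\kappa_n,\zeta_n$ are $C^1$ small by \eqref{eq:steps}, so the next step is defined. By \eqref{eq:low} we have $x_{n+1}\leq3C_{m_0}t_n^{c-2L_0}\leq t_{n+1}^{-L_0}$. By \eqref{eq:high} we have $\|\xi_{n+1}\|_{m_0}\leq t_n^{m_0}=t_{n+1}^{2m_0/3}$. This proves the claim.

\emph{Rapid decay.} Fix any $m\geq1$. By \eqref{eq:high}, the numbers $z_n=t_n^{m/3}y_{n,m}$ satisfy $z_{n+1}\leq C_m(t_n^{-m/3}z_n+1)$, and so they are bounded. Suppose that $x_n=O(t_n^{-L})$ for some $L\geq L_0$. Then \eqref{eq:low} with $m\geq6L$ gives
\[
x_{n+1}=O(t_n^{c-2L})=O\big(t_{n+1}^{-L-2/3}\big).
\]
Hence $x_n$ and $\|\zeta_n\|_0$ are $O(t_n^{-L})$ for every $L$, uniformly for $\phi$ in compact subsets of $\mathcal{U}$. In particular $g_n\to f$ uniformly.

\emph{Parameters.} Let $\phi$ depend smoothly on a point of a compact cube $\Pi$, and let $|\cdot|_m$ be the $C^m$ norm on $S_0\times\Pi$. Since $R_t$ commutes with derivatives in the parameters,
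\[
|\zeta_n|_m\leq C_mt_n^{m+r}(1+|g_n|_m).
\]
We show by induction on $m$ that $|g_n|_m$ grows at most like a power of $t_n$. This is clear for $m=0$. Differentiate \eqref{eq:visible} $m$ times. For $m\geq2$, each term contains at most one derivative of $g_n$ or $\zeta_n$ of order $m$. For $m=1$ the same is true apart from first derivatives of $g_n$ along $S_0$, and these are bounded because $\|\xi_n\|_1$ is. The induction hypothesis now gives
\[
1+|g_{n+1}|_m\leq Ct_n^{c'}(1+|g_n|_m)
\]
with $C$ and $c'$ independent of $n$. Since $t_0\cdots t_{n-1}\leq t_n^2$, the induction is complete. The interpolation inequality $|\zeta_n|_m^2\leq C_m|\zeta_n|_0|\zeta_n|_{2m}$ then shows that $|\zeta_n|_m=O(t_n^{-L})$ for all $m$ and $L$.

\emph{The limit.} Let $\beta_n(\tau)$ rise from $0$ to $1$ inside the interval $(1-2^{-n},1-2^{-n-1})$, with $\|\beta_n\|_m\leq C_m2^{nm}$. Consider the path
\[
w_\tau=\Psi(-\beta_0(\tau)\zeta_0)\,\Psi(-\beta_1(\tau)\zeta_1)\cdots,\qquad0\leq\tau<1 .
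\]
On the $n$-th interval, its left logarithmic derivative is that of $\Psi(-\beta_n\zeta_n)$. This is $\beta_n'\zeta_n$ multiplied by a smooth matrix function of the 1-jet of $\beta_n\zeta_n$. As $\tau\to1$ it therefore tends to zero together with all its derivatives in $\tau$ and on $S_0\times\Pi$. By smooth dependence of flows on parameters, $w(\phi)=\lim_{\tau\to1}w_\tau$ exists in $\mathcal{C}$ and is smooth along plots. We have $g_0\cdot w(\phi)=\lim g_n=f$, and $w(\phi)$ depends only on $g_0$. If $g_0=f$, then every $\zeta_n$ vanishes.
\end{proof}

\subsection*{Notation}

From now on $\mathcal{C}$ acts on densities by $\eta\cdot(a,h)=e^ha^*\eta$. This differs from the action on functions by the automorphism $(a,h)\mapsto(a,h+\log J_a)$, so Proposition~\ref{prop:NM} holds with $\eta_0$ in place of $f$. Let $\mathcal{H}\subset\mathcal{C}$ be the stabilizer of $\eta_0$, and identify $G$ with $G\times\{0\}\subset\mathcal{H}$. Set
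\[
\rho(\phi)=\phi\,w(\phi)\in\mathcal{H},\qquad\sigma(\phi)=w(\phi)^{-1},\qquad\Sigma=\{\phi\in\mathcal{U}\mid\sigma(\phi)=\phi\}.
\]
We have $\eta_0\cdot\sigma(\phi)=\eta_0\cdot\phi$, and $\sigma(\phi)$ depends only on this density. Hence $\sigma\circ\sigma=\sigma$ near $e$, and $(\rho,\sigma)$ is inverse to multiplication. That is,
\begin{equation}\label{eq:HS}
\mathcal{H}\times\Sigma\approx\mathcal{C}.
\end{equation}
Define the Fr\'echet spaces
\[
\mathcal{F}=\{(Y,\theta)\in E\mid\mathcal{L}_Y\eta_0=\theta\eta_0\},\qquad T=\mathcal{F}/(\g\times\{0\}).
\]
The class of $(Y,\theta)$ in $T$ is determined by $\theta$.

The next step linearizes $\mathcal{H}$ modulo $G$, with no need for estimates. The corresponding arguments for germs of volume forms along a hypersurface are due to Varchenko \cite{Va} and Kourliouros \cite{Ko}.

\begin{proposition}\label{prop:moser}
We have $Q\times C^\infty(S_0)\approx T\times\Sigma$.
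\end{proposition}

\begin{proof}
For $\phi=(a,h)\in\mathcal{H}$ put $\theta(\phi)=e^{-h}-1$, so that $a^*\eta_0=(1+\theta(\phi))\eta_0$. Two elements of $\mathcal{H}$ lie in the same coset $G\phi$ exactly when they have the same $\theta$. We construct smooth germs $\mu:\mathcal{F}\to\mathcal{H}$ and $\lambda:\mathcal{H}\to\mathcal{F}$ that preserve $\theta$. Both rely on the identity $\mathcal{L}_X(u\eta_0)=\mathcal{L}_{uX}\eta_0$.

Given $(Y,\theta)\in\mathcal{F}$ with $\theta>-1$, put $u_\tau=1+\tau\theta$ and let $b_\tau$ be the flow of $-Y/u_\tau$. Then
\[
\tfrac{d}{d\tau}b_\tau^*(u_\tau\eta_0)=b_\tau^*(\theta\eta_0-\mathcal{L}_Y\eta_0)=0 .
\]
So $\mu(Y,\theta)=(b_1^{-1},-\log u_1)$ belongs to $\mathcal{H}$ and has the same $\theta$.

Given $\phi=\Psi(\xi)\in\mathcal{H}$ near $e$, the path $(a_\tau,h_\tau)=\rho(\Psi(\tau\xi))$ joins $e$ to $\phi$ within $\mathcal{H}$. Put $u_\tau=e^{-h_\tau}$ and $X_\tau=(\mathrm{d}a_\tau)^{-1}\dot a_\tau$. Differentiating $a_\tau^*\eta_0=u_\tau\eta_0$ gives $\mathcal{L}_{u_\tau X_\tau}\eta_0=\dot u_\tau\eta_0$. Hence
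\[
\lambda(\phi)=\Big(\int_0^1u_\tau X_\tau\,d\tau,\ \theta(\phi)\Big)\in\mathcal{F}.
\]

The map $\pi:\mathcal{C}\to Q\times C^\infty(S_0)$ given by $\pi(a,h)=(a^*\eta_0,h)$ is the quotient by left multiplication by $G$. Consider the germs
\[
\pi(\phi)\mapsto\big([\lambda(\rho(\phi))],\sigma(\phi)\big),\qquad([\xi],\phi')\mapsto\pi\big(\mu(\xi)\phi'\big),
\]
where $\phi$ is near $e$ and $\xi$ is near $0$. The first is well defined: if $g\in G$, and both $\phi$ and $g\phi$ are near $e$, then $\sigma(g\phi)=\sigma(\phi)$ and $\rho(g\phi)=g\rho(\phi)$. The second is well defined because $\mu$ preserves $\theta$. Both are smooth, because $\pi$ and $\mathcal{F}\to T$ are open maps along which plots lift locally through any prescribed preimage. They are mutually inverse by \eqref{eq:HS} and because $\lambda$ and $\mu$ preserve $\theta$.
\end{proof}

So far $\Sigma$ is only a smooth retract of a manifold, and the factor $C^\infty(S_0)$ has still to be removed. We deal with both points by adapting the Eilenberg swindle. Its linear form is Pe\l czy\'nski's decomposition method \cite{P}; for a topological counterpart see \cite{Tor}.

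\subsection*{Notation}

Let $s$ be the Fr\'echet space of rapidly decreasing real sequences, and let $s(s)$ be the space of rapidly decreasing sequences in $s$. The spaces $s\times s$, $s(s)$ and $C^\infty([0,1])$ are isomorphic to $s$ \cite{MV}. So are $C^\infty(S_0)$ and $E$, by expansion in the eigensections of a Laplacian.

\begin{lemma}\label{lem:swindle}
If $X$ and $Y$ are smooth spaces with $X\times Y\approx s$, then $X\times s\approx s$.
\end{lemma}

\begin{proof}
Let $\varphi:s\times s\to s$ be a smooth germ with $\varphi(0)=0$, defined on a convex neighbourhood of $0$. We first check that applying $\varphi$ termwise gives a smooth germ $s(s)\times s(s)\to s(s)$. Let $(c_n(t))_n$ be a smooth curve near $0$. For all $L$ and $j$, the vectors $n^Lc_n^{(j)}(t)$ tend to zero uniformly on compact intervals, and so lie in a compact set. The higher differentials of $\varphi$ are jointly continuous and are multilinear in the directions. The chain rule and the formula $\varphi(c)=\int_0^1\mathrm{d}\varphi(\tau c)c\,d\tau$ therefore show that $n^L(\varphi\circ c_n)^{(j)}$ is bounded. Thus the image curve is smooth.

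Let $z\mapsto(x(z),y(z))$ be the given germ $s\to X\times Y$, and denote its inverse by $(x,y)\mapsto x*y$. Define a germ $X\times s(s)\to s(s)$ by
\[
(x_0,z_1,z_2,\dots)\mapsto\big(x_0*y(z_1),\ x(z_1)*y(z_2),\ x(z_2)*y(z_3),\dots\big).
\]
Its inverse sends $(z'_n)$ to $x_0=x(z'_1)$ and $z_n=x(z'_{n+1})*y(z'_n)$. Both germs are smooth, by the first paragraph applied to $\varphi(z,z')=x(z)*y(z')$.
\end{proof}

\begin{lemma}\label{lem:absorb}
We have $Q\approx Q\times s$.
\end{lemma}

\begin{proof}
Choose a coordinate ball whose closure misses $Z$ and which contains the segment $[0,1]\times\{0\}$. For a density $\eta$, let $\ell(\eta)\in C^\infty([0,1])$ be its coefficient along the segment. Let $u\mapsto\tilde u$ be a continuous linear extension operator from $C^\infty([0,1])$ to $C^\infty(\R)$ \cite{See}. Let $\chi$ be a cutoff supported in the ball and equal to $1$ near the segment. Set
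\[
\beta(u)=\chi\cdot\Big(\int_0^{x_1}\tilde u\Big)\,dx_2\wedge\dots\wedge dx_k ,
\]
and regard $d\beta(u)$ as a density. Then $\ell(d\beta(u))=u$.

For $\eta$ near $\eta_0$ and $u$ near $0$, the densities $\eta_\tau=\eta+\tau\,d\beta(u)$, $0\leq\tau\leq1$, do not vanish on the ball. Define $X_\tau$ by $\imath(X_\tau)\eta_\tau=-\beta(u)$ in the ball and by zero outside. Its flow pulls $\eta_1$ back to $\eta$ and depends smoothly on $(\eta,u)$. Hence $(\eta,u)\mapsto\eta+d\beta(u)$ is a smooth germ $Q\times C^\infty([0,1])\to Q$.

Put $Q'=\{\eta\in Q\mid\ell(\eta)=\ell(\eta_0)\}$. The restriction of this germ to $Q'\times C^\infty([0,1])$ has the smooth inverse $\eta\mapsto(\eta-d\beta(u),u)$, where $u=\ell(\eta-\eta_0)$. So $Q\approx Q'\times s\approx Q'\times s\times s\approx Q\times s$.
\end{proof}

\begin{theorem}\label{thm:Q}
Suppose that $\eta_0$ is of analytic type, or that $k=1$. Then $Q$ is a Fr\'echet manifold. The differential at $e$ of the map $a\mapsto a^*\eta_0\in Q$ is onto, with kernel $\g$.
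\end{theorem}

\begin{proof}
Let $\eta_0$ be of analytic type. Since $\mathcal{C}\approx E\approx s$, Lemma~\ref{lem:swindle} and \eqref{eq:HS} give $\Sigma\times s\approx s$. By Lemma~\ref{lem:absorb} and Proposition~\ref{prop:moser},
\[
Q\approx Q\times s\approx Q\times C^\infty(S_0)\times s\approx T\times\Sigma\times s\approx T\times s .
\]
This is a chart at $\eta_0$, and the action of $\Diff(S_0)$ carries it to every other point.

Let $k=1$. We may assume that $Z\neq\varnothing$. The measure $|\eta_0|$ identifies $S_0$ homeomorphically with a round circle on which $G$ acts by isometries. The isometries preserving $Z$ form a closed subgroup that does not contain all rotations. So $G$ is finite, and $Q$ is the quotient of $\Diff(S_0)$ by a free action of a finite group.

In both cases the differential is onto because curves in $Q$ lift. Its kernel contains $\g$ because the flows of elements of $\g$ lie in $G$. The inclusion of $Q$ into the space of densities is smooth. This gives the reverse inclusion for the kernel, and also shows that $Q$ is Hausdorff.
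\end{proof}

\section{Reduction of $(\Emb(S_0,M),\Omega^D)$}

We now assemble the reductions and compare them with isodrasts and with coadjoint orbits. Recall that $\mathcal{O}_K$ and $\mathcal{O}_0$ are the images under $q$ of the leaves of $\mathcal{D}^K$ and $\mathcal{D}^0$ through $i$.

\begin{theorem}\label{thm:main}
Let $\eta_0$ be a weighting of full support. Suppose that it is of analytic type, or that $\dim S_0=1$. Let $i:S_0\to M$ be an isotropic embedding. Then $\mathcal{O}_K$ and $\mathcal{O}_0$ are Fr\'echet manifolds, and $\Omega^D$ descends to a unique weak symplectic form $\Ored$ on each of them. Moreover:
\begin{enumerate}\itemsep=0pt
\item[1)] $(\mathcal{O}_K,\Ored)$ is the reduction of $(\Emb(S_0,M),\Omega^D)$ through $i$.
\item[2)] $\mathcal{O}_0$ is the $\Ham(M)$ orbit of $q(i)$. It is an immersed symplectic submanifold of $\mathcal{O}_K$ of codimension
\[
\dim K=\dim\ker\big(H^1(S_0)\to H^1(S_0\setminus Z)\big),
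\]
and it equals $\mathcal{O}_K$ when $K=0$.
\item[3)] $\upsilon$ is an injective immersion of $\mathcal{O}_0$ into the isodrast $\mathbf{I}_w$ through $[(i,\eta_0)]$. Its image is the $\Ham(M)$ orbit of that point, and $\upsilon^*\Omega=\Ored$.
\item[4)] The formula $\langle\Phi(q(j)),H\rangle=\int_{S_0}(H\circ j)\eta_0$ defines an equivariant moment map. It maps $\mathcal{O}_0$ bijectively onto a coadjoint orbit of $\Ham(M)$, and takes $\Ored$ to the Kirillov--Kostant--Souriau form.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=0$ or $V=K$. Proposition~\ref{prop:leaf} applies at every point $j\in\mathcal{N}_V$. Together with Theorem~\ref{thm:Q}, it shows that $\mathcal{O}_V$ is a Fr\'echet manifold and that $\mathrm{d}q$ induces an isomorphism
\[
T_{q(j)}\mathcal{O}_V\cong\mathcal{D}^V_j/\mathrm{d}j(\g).
\]
The manifold is Hausdorff because $\upsilon$ is continuous and injective. The form $\Omega^D$ is $G$ invariant, and its kernel on $\mathcal{D}^V_j$ is $\mathrm{d}j(\g)$. It therefore induces a unique weakly nondegenerate form $\Ored$ on each tangent space.

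To check smoothness, take a smooth curve $(x(t),v_1(t),v_2(t))$ of points and pairs of tangent vectors in a chart. The plot $(t,\tau_1,\tau_2)\mapsto x(t)+\tau_1v_1(t)+\tau_2v_2(t)$ lifts locally to $\mathcal{N}_V$, so $\Ored(v_1(t),v_2(t))$ is smooth in $t$. Likewise, the pullback of $\Ored$ by any plot is locally a pullback of $\Omega^D$, so $\Ored$ is closed.

Statement 1) now follows from Propositions~\ref{prop:D} and~\ref{prop:leaf}. The map $X\mapsto\alpha_X$ is onto the space of 1-forms on $S_0$, so $\mathcal{D}^K_j/\mathcal{D}^0_j\cong K$. Together with $\mathcal{N}_0=\Ham(M)\cdot i$, this gives 2).

Setting $\vartheta_1=\vartheta_2=0$ in \eqref{eq:W} shows that $\upsilon^*\Omega=\Ored$. Nondegeneracy then forces $\mathrm{d}\upsilon$ to be injective, and 3) follows from equivariance.

For 4), equivariance of $\Phi$ is immediate, and
\[
\mathrm{d}\langle\Phi\circ q,H\rangle(X)=\int_{S_0}dH(X)\,\eta_0=\Omega^D_j(X_H\circ j,X).
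\]
Since the total measure is fixed, $\Phi(q(j))$ determines the signed measure $j_*\eta_0$ on $M$. The support of this measure is $j(S_0)$, so it determines $j$ up to the action of $G$. Thus $\Phi$ is injective, and it maps the orbit $\mathcal{O}_0$ onto a coadjoint orbit. On the generating vector fields of $H_1$ and $H_2$, the form $\Ored$ takes the value $\langle\Phi,\omega(X_{H_1},X_{H_2})\rangle$. This is the Kirillov--Kostant--Souriau form, with the sign convention of \cite[Section 9]{L}.
\end{proof}

\begin{remark}
If $\eta_0$ is positive then $K=0$, and by Moser's Lemma $Q$ is the open set of all positive weightings. In that case $\upsilon$ is a diffeomorphism onto the positive part of $\mathbf{I}_w$, which is Lee's theorem. In general $\eta_0$ can be adapted to any given point of $\mathbf{I}_w$. By Example~\ref{ex:type}, each isodrast is therefore, outside a subset of infinite codimension, a disjoint union of the symplectic manifolds $\upsilon(\mathcal{O}_0)$. If $H^1(S_0)=0$, every one of them is a reduction.
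\end{remark}

\begin{remark}
In \cite{L} the manifold $S_0$ is oriented and only orientation preserving diffeomorphisms are used. Our proofs apply in that setting too, except that $\Phi$ forgets the orientation and can be two-to-one. Note also that we have only used the lifting of plots. We do not claim that $q$ has smooth local sections.
\end{remark}

\begin{example}
Let $S_0=S^1$, $M=\R^2$ and $Z\neq\varnothing$. When the zeros are nondegenerate, $\mathcal{O}_0$ is an orbit of vortex loops of the kind studied in \cite{CV}. Here $K=\R$, so the reduction has one more direction, along which the enclosed area varies.

On the torus $\R^2/2\pi\mathbb{Z}^2$, take $\eta_0$ proportional to $(1+2\cos x)|dx\,dy|$. Then $K=\R[dx]$. Along $\mathcal{N}_K$ the action of the $y$-circles is constant, while that of the $x$-circles varies.

On the sphere $S^k$ with $k\geq2$, any polynomial with nonzero mean gives a weighting of analytic type after normalization, and $K=0$. For $f$ proportional to $x_0^2x_1^2$, every zero is a critical point.
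\end{example}

\section{Weightings without reductions}

In this section we show that the hypothesis of analytic type cannot be dropped from Theorem~\ref{thm:main} when $k\geq2$. The second example shows that choosing a smooth structure other than the quotient one does not help.

\begin{theorem}\label{thm:counter}
Let $\dim S_0\geq2$. There are two weightings of full support on $S_0$ with the following properties, for every $M$, every isotropic embedding $i$, and both $V=0$ and $V=K$.
\begin{enumerate}\itemsep=0pt
\item[1)] The first is positive except at one point, and $\mathcal{O}_V$ with its quotient topology is not locally contractible at $q(i)$.
\item[2)] For the second, $\mathcal{O}_V$ has no locally contractible topology for which $q:\mathcal{N}_V\to\mathcal{O}_V$ and $\upsilon:\mathcal{O}_V\to\Iso_w(M)$ are both continuous.
\end{enumerate}
In particular, neither weighting admits a reduction through an isotropic embedding.
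\end{theorem}

\begin{proof}
Manifolds modeled on convenient vector spaces are locally contractible \cite[4.16, 4.17]{KM}, so the last assertion follows from the other two.

Take a chart containing the closed unit ball of $\R^k$, and let $\nu$ be Lebesgue measure on this ball. For $n\geq1$ let $A_n$ be the shell $2^{-n}\leq|x|\leq\frac32\,2^{-n}$. Choose a radial function $\chi_n$ supported in the interior of $A_n$ and equal to $1$ on a thinner shell $A'_n$. For $0\leq\tau\leq1$, let $a_{n,\tau}$ rotate each point $x$ in the $(x_1,x_2)$-plane through the angle $2\pi\tau\chi_n(x)/m_n$. These diffeomorphisms preserve $\nu$. We choose the integers $m_n\geq2$ so large that $a_{n,\tau}\to e$ in the $C^\infty$ topology, uniformly in $\tau$.

Choose $m_n$ small disjoint balls in $A'_n$ that are permuted cyclically by $a_{n,1}$, and call them \emph{wells}. Let $\psi:[0,1]\to\R$ be smooth, nondecreasing, constant near $0$ and equal to $1$ near $1$. Let $u_n$ equal $\psi(|x-x_0|/\varepsilon_n)$ in each well of $A_n$, where $x_0$ is the centre and $\varepsilon_n$ the radius, and let $u_n=1$ elsewhere.

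Fix a partition of unity $\phi_n$ on $S_0\setminus\{0\}$ with $\phi_n=1$ on $A_n$, with monotone radial transitions between consecutive shells, and with $\phi_1=1$ beyond $A_1$. Set
\[
f=\sum_nc_n\phi_nu_n,\qquad f(0)=0,
\]
where $0<c_{n+1}<c_n/100$ and the $c_n$ decrease so fast that $f$ is smooth. If the wells are small enough then $\int f\nu>0$, and we scale the $c_n$ to make $\eta_0=f\nu$ a weighting.

We have $a_{n,1}\in G$. Hence $\gamma_n(\tau)=a_{n,\tau}^*\eta_0$ is a loop in $Q$, and $\tau\mapsto q(i\circ a_{n,\tau}^{-1})$ is a loop in $\mathcal{O}_V$. In any topology for which $q$ is continuous, the latter loops shrink to $q(i)$. Local contractibility would make them null-homotopic, for large $n$, in any prescribed neighbourhood of $q(i)$.

\smallskip
1) Take $\psi(0)=1/100$, so that $f>0$ away from the origin. Let $p:\Diff(S_0)\to Q$ be the quotient map, which is open, and let $\mathcal{U}=\{a\mid2^{-1/2}<J_a<2^{1/2}\}$. By Proposition~\ref{prop:leaf}, it suffices to show that no $\gamma_n$ is null-homotopic in $p(\mathcal{U})$.

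Fix $n$. For $1\leq t\leq4$, the set $\{f\leq tc_n/100\}$ has $m_n+1$ components: a ball in each well of $A_n$, and a ball about the origin. The inclusions identify these sets of components, for different $t$, with one finite set $\Delta$. Suppose that $g\in G$ and $\frac12<J_g<2$. Then $f\circ g=f/J_g\leq2f$, so $g$ induces a map $\bar g:\Delta\to\Delta$. This map is locally constant in $g$. It is multiplicative whenever both factors and their product satisfy the bound on the Jacobian. In particular $\bar g$ is a permutation.

If $a$ and $ga$ lie in $\mathcal{U}$, with $g\in G$, then $g$ satisfies that bound. So we may form the quotient of $\mathcal{U}\times\Delta$ by the relation $(a,\delta)\sim(ga,\bar g\delta)$. Every point of $\mathcal{U}$ has an open neighbourhood $\mathcal{W}\subset\mathcal{U}$ such that $\bar g$ is trivial for all $g\in G\cap\mathcal{W}\mathcal{W}^{-1}$. The images of the sets $\mathcal{W}\times\{\delta\}$ are then open and disjoint, and each maps homeomorphically onto $p(\mathcal{W})$. Thus the quotient is a covering space of $p(\mathcal{U})$. Its monodromy along $\gamma_n$ permutes the wells cyclically, so $\gamma_n$ is not null-homotopic.

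\smallskip
2) Take $\psi(0)=-1$, with $\psi'>0$ at the zero of $\psi$. The set $\{\eta_0<0\}$ has one component in each well. The components in $A_n$ have a common measure $-M_n$, and we choose the $c_n$ so that also $M_{n+1}<M_n/2$.

Give the set $Q$ the $C^\infty$ topology of densities. Near $[(i,\eta_0)]$, the assignment $[(j_b,\eta)]\mapsto\eta$ is continuous on $\Iso_w(M)$, and it maps the points of $\upsilon(\mathcal{O}_V)$ into $Q$. It therefore suffices to show that no $\gamma_n$ is null-homotopic in $Q$ for this topology.

For each $\eta\in Q$, the set $\{\eta<0\}$ has exactly $m_n$ components of measure $-M_n$. Each is bounded by a sphere along which $\eta$ vanishes transversally. It therefore persists under small perturbations of $\eta$, and its measure varies continuously. Within $Q$ this measure is locally constant, because $M_n$ is isolated among the possible values. So these components form an $m_n$-sheeted covering of $Q$. Its monodromy along $\gamma_n$ is again a nontrivial cyclic permutation.
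\end{proof}

\end{document}
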